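\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathbb O}
\newcommand{\s}[1]{{\mathbb S}^{#1}}
\newcommand{\cp}[1]{\C\mathbb P^{#1}}
\newcommand{\rp}[1]{\R\mathbb P^{#1}}
\newcommand{\gro}{{\rm G}(2,\Oc)}
\newcommand{\ed}{{\rm d}}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mce}{\mathcal E}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcj}{\mathcal J}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
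\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Smooth Cayley $4$-Folds Ruled by $2$-Planes:\\ Every Genus and Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every oriented $2$-plane bundle over every compact Riemann surface admits a proper Cayley immersion into the octonions $\Oc$ whose fibers are affine planes and whose asymptotic cone has an isolated singularity. For genus $g$ and degree $d$ the number of double points has the parity of $\frac12(d+2)(d+3)+g$, so embeddings do not always exist. Every $2$-ruled Cayley cone with $d\le -3g-2$ is the asymptotic cone of a non-conical $2$-ruled Cayley $4$-fold, and this bound is sharp on every Riemann surface. On the other hand, there is a minimal sphere in $\s6$ over which no cone has a smooth $2$-ruled desingularization.
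\end{abstract}

\tableofcontents

\section{Introduction}
We show that for every compact Riemann surface $\Sigma$ and every integer $d$, the $2$-plane bundle of degree $d$ over $\Sigma$ can be properly immersed in $\Oc$ as a $2$-ruled Cayley $4$-fold. The asymptotic cone is embedded away from its vertex, and the only self-intersections are finitely many transverse double points (Theorem \ref{thm:main}). The double points cannot always be removed, because their number modulo two depends only on $d$ and the genus $g$ (Theorem \ref{thm:parity}).

The starting point is the work of Fox \cite{fox}, who identified $2$-ruled Cayley cones with pseudoholomorphic curves in the Grassmannian $\gro$. He proved that every $\Sigma$ occurs as an immersed curve. He also proved that, over a fixed minimal surface in $\s6$, each curve of sufficiently negative degree gives a non-conical $2$-ruled Cayley $4$-fold. This built on the linear equation and the holomorphic vector field construction of Lotay \cite{lotay2}. Smoothness of the $4$-folds was left as an expectation \cite[Remark 10.3]{fox}. Ruled links have since been studied by Lotay \cite{lotay7} and, in squashed spheres, by Ball and Madnick \cite{bm}. The only earlier smooth examples of higher genus that we know of are complex scrolls, and these have negative degree.

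We also return to the problem of deforming a given cone. Fox's unspecified threshold, which depends on the minimal surface, can be replaced by $d\le-3g-2$, and this is sharp for every $\Sigma$ (Theorem \ref{thm:threshold}). However, the expectation of generic smoothness fails over the Veronese sphere in every degree (Theorem \ref{thm:odd}).

Our examples come from superhorizontal curves, the holomorphic data behind isotropic minimal surfaces \cite{calabi,bryant,br}. Such surfaces were used to build ruled minimal submanifolds in \cite{lotay7,dv}. In our setting the singular points of the $4$-fold are the zeros of a section of a plane bundle over a surface, so general position does not remove them. We avoid them in an explicit rational example, pull it back to $\Sigma$, lower the degree by inserting poles, and then resolve the branching. We do not know whether embedded examples exist whenever the parity allows it.

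\section{Regular $2$-ruled Cayley $4$-folds}\label{sec:ruled}
We recall what is needed from \cite{hl} and \cite[Sections 2, 3, 5]{fox}. The complement of $\mathfrak{spin}(7)$ in $\mathfrak{so}(8)$ is seven dimensional, and its unit sphere $\s6$ consists of complex structures on $\Oc$. Each oriented $2$-plane $E$ is a complex line for exactly one $\mcj(E)\in\s6$. A $4$-plane containing $E$ is Cayley if and only if it is $\mcj(E)$-invariant. The almost complex structure on $T_E\gro=\Hom_\R(E,E^\perp)$ is composition with $\mcj(E)$.

Throughout, $\Sigma$ is a compact connected Riemann surface of genus $g$ with canonical bundle $K$. A pseudoholomorphic curve $\gamma:\Sigma\to\gro$ determines a complex line bundle $\mce$ and a rank three complex bundle $\mch=\Oc/\mce$ over $\Sigma$. Its \emph{degree} is $d=\deg\mce=-\deg\mch$. The map $\phi=\mcj\circ\gamma:\Sigma\to\s6$ is constant or a branched minimal immersion.

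Given a smooth section $s$ of $\mch$, let
\[
\mca=\{(p,h)\in\Oc\oplus\R:\ p\equiv hs \bmod \mce\}\cong\mce\oplus\R ,
\]
a real rank three bundle over $\Sigma$. Its slice $h=1$, mapped to $\Oc$ by $p$, is the $2$-ruled $4$-fold $M_s$. This map is proper, and $M_s$ lies at bounded distance from its \emph{asymptotic cone} $M_0$. The dilates $tM_s=M_{ts}$ degenerate to $M_0$ as $t\to0$. We call $M_s$ \emph{conical} if its rulings have a common point, that is, if $s$ is the image of a constant vector.

Extend $(p,h)\in\mca_x$ to a local section with $h$ constant, and define
\[
\Lambda(p,h)=\ed p \bmod \mce\ :\ T_x\Sigma\to\mch_x .
\]
This does not depend on the extension. The differential of $M_s\to\Oc$ at $p$ has image $\mce_x\oplus\operatorname{im}\Lambda(p,1)$. Pseudoholomorphicity of $\gamma$ says that $\Lambda(p,0)$ is complex linear. Hence the antilinear part of $\Lambda(p,h)$ is $h\,\mcd s$, where $\mcd$ is a real linear Cauchy--Riemann operator on $\mch$. If $\mcd s=0$ then $M_s$ is Cayley wherever it is immersed. This is the linear equation of \cite{lotay2} and \cite[Lemma 10.1]{fox}.

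\begin{defn}
$M_s$ is \emph{regular} if $\Lambda(p,h)$ has real rank two for all $(p,h)\neq0$. Equivalently, both $M_s$ and the link of $M_0$ are immersed.
\end{defn}

When $\mcd s=0$, regularity means that the real linear bundle map $\Lambda:\mca\to K\otimes\mch$ is injective. It is an open condition. It is stronger than asking that $\gamma$ be an immersion, which only requires $\Lambda(p,0)\ne0$ for \emph{some} $p$ in each fiber.

\begin{lem}\label{lem:linear}
If $M_s$ is regular and Cayley, then $\mcd s=0$.
\end{lem}
\begin{proof}
Suppose $\mcd s(x)\neq0$, and let $\ell\subset\mch_x$ be its image. The image of each $\Lambda(p,1)$ is a complex line. It contains the images of the linear and antilinear parts, so it equals $\ell$. Since the link is immersed, the linear part runs through all of $\Hom_\C(T_x\Sigma,\ell)$ as $p$ varies. For some $p$ the two parts have the same norm, and there the rank drops.
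\end{proof}

\section{The relationship to superhorizontal curves}\label{sec:weier}
Extend the inner product complex bilinearly to $\C^8=\Oc\otimes\C$. By Appendix \ref{sec:spin7} there is a basis with $\ip{v_i}{v_{9-j}}=\delta_{ij}$ and $\bar v_i=v_{9-i}$ in which the upper triangular matrices of $G=\Spin(7,\C)$ form a Borel subgroup $B$, with negative simple root vectors
\begin{equation}\label{eq:X}
\begin{aligned}
X_1&:\ v_1\mapsto v_2,\quad v_3\mapsto v_5,\quad v_4\mapsto -v_6,\quad v_7\mapsto -v_8,\\
X_2&:\ v_2\mapsto v_3,\quad v_6\mapsto -v_7,\\
X_3&:\ v_3\mapsto v_4,\quad v_5\mapsto -v_6.
\end{aligned}
\end{equation}
Basis vectors that are not listed go to zero. The complex structure $J_0$ with $+i$-eigenspace $\spa(v_1,v_5,v_6,v_7)$ belongs to $\s6$. Put $V_j=\spa(v_1,\dots,v_j)$ and $X=X_1+X_2+X_3$.

A holomorphic map $F:\Sigma\to G/B$ is \emph{superhorizontal} if its local holomorphic lifts $A$ to $G$ satisfy $A^{-1}A'\in\mathfrak b+\spa(X_1,X_2,X_3)$. The bundles $F_j=AV_j$ then satisfy $F_j^\perp=F_{8-j}$, and derivatives of sections of $F_6$ lie in $F_7$. The curve also has smooth local lifts $f$ to the compact group $\Spin(7)$, unique up to the diagonal torus. Modulo diagonal matrices,
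\begin{equation}\label{eq:unitary}
f^{-1}\partial_z f\in\spa(X_i),\qquad f^{-1}\partial_{\bar z}f\in\spa(X_i^*).
\end{equation}
We write $f_i=fv_i$ and $\phi_F=fJ_0f^{-1}:\Sigma\to\s6$.

\begin{defn}
\emph{Weierstrass data} $(F,U,\sigma)$ consist of
\begin{itemize}
\item a superhorizontal curve $F$,
\item a rank five holomorphic subbundle $U$ with $F_4\subset U\subset F_6$,
\item a holomorphic section $\sigma$ of $\C^8/U$ with $\dd\sigma=0$.
\end{itemize}
Here $\dd:\C^8/U\to K\otimes\C^8/F_7$ is the operator induced by differentiation.
\end{defn}
The complex group $G$ acts on Weierstrass data.

\begin{prop}\label{prop:weier}
For Weierstrass data, $\mce=U\cap\Oc$ is a pseudoholomorphic lift of $\phi_F$ of degree $\deg U/F_4$. Under the real isomorphism $\Oc/\mce\cong\C^8/U$, the section $\sigma$ corresponds to a solution of $\mcd s=0$. Moreover $\Lambda$ is identified with
\begin{equation}\label{eq:Lambda}
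\Lambda:\mca\to K\otimes F_7/U,\qquad \Lambda(p,h)=\partial p \bmod U,
\end{equation}
where $p$ may be extended as any $\C^8$-valued map congruent to $h\sigma$.
\end{prop}
\begin{proof}
Let $\mce^{1,0}=U\cap\spa(f_5,f_6)\cong U/F_4$. Its conjugate $\mce^{0,1}$ lies in $\spa(f_3,f_4)$, and $U\cap\bar U=\mce^{1,0}\oplus\mce^{0,1}$. Thus $\mce$ is a $\phi_F$-complex line of the stated degree. If $p$ is real and $p\equiv h\sigma$ with $h$ constant, then $\partial_{\bar z}p\in U$ and $\partial_zp\in F_7$. Hence
\[
\partial_zp\in\bar U\cap F_7=\spa(f_5,f_6,f_7)\oplus\mce^{0,1},
\]
which has type $(1,0)$ modulo $\mce\otimes\C$. So every $\Lambda(p,h)$ is complex linear. Finally, $(\bar U\cap F_7)/(\mce\otimes\C)\to F_7/U$ is an isomorphism, and two extensions of $p$ differ by a section of $U$ vanishing at the point.
\end{proof}

We next write \eqref{eq:Lambda} in coordinates. On the open cell of $G/B$ take $A$ lower unipotent. Then
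\begin{equation}\label{eq:chart}
\begin{gathered}
A^{-1}\ed A=X_1\,\ed\psi+X_2\,\ed\chi+X_3\,\ed\mu,\\
U=A\bigl(V_4\oplus\C(v_5+ev_6)\bigr),\qquad
\sigma=A(\sigma_6v_6+\sigma_7v_7+\sigma_8v_8),
\end{gathered}
\end{equation}
and $\dd\sigma=0$ reads $\sigma_8'=\psi'\sigma_7$. The \emph{slope} $e$ is meromorphic. Put
\[
\alpha_1=\sigma_6',\qquad\alpha_2=\sigma_7'-\chi'\sigma_6 .
\]
For $(p,h)\in\mca$ write $p=Aq$, $\lambda=q_5$ and $u=q_4+eq_3$, so that $q_6=e\lambda+h\sigma_6$.

\begin{lem}\label{lem:chart}
Where $e$ is finite, $(\lambda,h)\in\C\oplus\R$ are fiber coordinates on $\mca$, and
\begin{equation}\label{eq:local}
\Lambda=(\Lambda_1,\Lambda_2)=\bigl(h\alpha_1+(e'-\mu')\lambda-\psi'u,\ \ h\alpha_2-e\chi'\lambda\bigr),\qquad u=\rho\bar\lambda+hc .
\end{equation}
Here $\rho>0$ is a smooth function of $(A,e)$ with $\rho(1,0)=1$. The function $c$ is real linear in $(\sigma_6,\sigma_7,\sigma_8)$, with coefficients smooth in $(A,e)$.
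\end{lem}
\begin{proof}
Since $F_4$ is maximal isotropic, $\C^8=F_4\oplus\Oc$ over $\R$. So $q_5,\dots,q_8$ determine the real point $p$. The fifth, sixth and seventh components of $A^{-1}p'$ are
\[
q_5'+\psi'q_3,\qquad q_6'-\psi'q_4-\mu'q_5,\qquad q_7'-\chi'q_6 .
\]
The sixth minus $e$ times the fifth is $\Lambda_1$, and the seventh is $\Lambda_2$. When $h=0$ we have $|p|^2=\ip qq=2u\lambda$. A real linear function $u$ of $\lambda$ with $u\lambda>0$ for all $\lambda\ne0$ is a positive multiple of $\bar\lambda$. When $A=1$ we have $q_4=\bar q_5$, which gives $\rho(1,0)=1$.
\end{proof}

\section{A model in genus zero}\label{sec:model}
Fix $n\ge3$ and let $e_0=1/(4n+2)$. Consider the polynomial data on $\C$ given by $A(0)=1$, $\sigma_i(0)=0$ and
\begin{equation}\label{eq:model}
\begin{gathered}
\psi'=z^n+\eps^{n-2},\qquad \chi=z,\qquad \mu'=z^{n-2},\qquad e=e_0z^{n-1},\\
\alpha_1=\kappa_1z^{n-1},\qquad \alpha_2=\kappa_2(z^n+\eps^n).
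\end{gathered}
\end{equation}

\begin{prop}\label{prop:model}
For suitable $\kappa_1,\kappa_2\in\C^*$ and $\eps>0$, these extend to regular Weierstrass data on $\cp1$. The line bundles $U/F_4$, $F_6/U$, $F_7/F_6$ and $\C^8/F_7$ have degrees $n+1$, $n+1$, $2(n+1)$ and $4(n+1)$.
\end{prop}

We begin with $\eps=0$, where the data have a symmetry. Let
\[
T=\diag(w_1,\dots,w_8)=\diag(-2n-2,\,-n-1,\,-n,\,-1,\,1,\,n,\,n+1,\,2n+2).
\]
This lies in the Lie algebra of $G$, and $iT$ preserves $\Oc$. The $X_i$ have $\ad T$-weights $n+1,1,n-1$. Denote the values at $z=1$, $\eps=0$ by $A^\circ,F^\circ,U^\circ,\sigma^\circ$. For $\eps=0$ we then have
\[
A=z^TA^\circ z^{-T},\qquad (F,U,\sigma)=z^T(F^\circ,U^\circ,\sigma^\circ),\qquad TA^\circ=A^\circ(T+X).
\]

\begin{lem}\label{lem:position}
$F^\circ_j\cap V_{8-j}=0$ for all $j$. Moreover $U^\circ$ contains a vector $k=k_1v_1+k_2v_2+k_3v_3$ with $k_1k_2k_3\ne0$.
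\end{lem}
\begin{proof}
The entries of $A^\circ$ satisfy $(w_i-w_j)a_{ij}=\sum_l a_{il}X_{lj}$. So $a_{i1}$ is a sum over the paths from $v_1$ to $v_i$ in \eqref{eq:X}. All such paths carry the same sign, hence $a_{i1}\neq0$. The recursion also gives
\[
a_{i2}=(w_i-w_1)a_{i1},\qquad a_{i3}=(w_i-w_1)(w_i-w_2)a_{i1}.
\]
Vandermonde's determinant proves the first claim for $j\le3$, and orthogonal complements give it for $j\ge5$. The isotropic $4$-planes $F_4^\circ$ and $V_4$ belong to the same family, so they meet in even dimension. As $F_3^\circ\cap V_4=0$, that dimension is zero.

Let $P(w)=(w-w_1)(w-w_2)(w-w_3)$. For $i=6,7,8$ the recursion gives $a_{i4}+a_{i5}=P(w_i)a_{i1}$ and $(w_i+1)a_{i4}=(w_i-1)a_{i5}$. Therefore
\[
a_{i4}=\tfrac12\bigl(1-w_i^{-1}\bigr)P(w_i)\,a_{i1}.
\]
The second divided differences of $P(w)$ and $P(w)/w$ at $w_6,w_7,w_8$ are $2(4n+3)$ and $2$. That of $(a_{i3}-e_0a_{i4})/a_{i1}$ is thus $1-e_0(4n+2)=0$. In other words, rows $6,7,8$ of
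\[
(U^\circ)^\perp=A^\circ\spa(v_1,\ v_2,\ v_3-e_0v_4)
\]
are dependent, so $U^\circ$ contains some $k\in V_3\setminus\{0\}$. Since $k\perp F_2^\circ$, we have $\sum k_ia_{9-i,1}=\sum w_ik_ia_{9-i,1}=0$. If one $k_i$ vanished then all three would.
\end{proof}

\begin{lem}\label{lem:infinity}
Let $\zeta=1/z$. Suppose that data \eqref{eq:chart} near $z=\infty$ have the form
\[
A=z^TA^\sharp z^{-T},\qquad e=z^{n-1}e^\sharp,\qquad \sigma_i=z^{w_i}\sigma_i^\sharp,
\]
with $A^\sharp,e^\sharp,\sigma_i^\sharp$ holomorphic at $\zeta=0$.
\begin{itemize}
\item If $A^\sharp(0)$ is close to $A^\circ$, then $F$ extends over $\zeta=0$, with $F_j=\bar V_j$ there.
\item If $A^\sharp=A^\circ+O(\zeta^n)$ and $e^\sharp=e_0+O(\zeta^n)$, then $U$ and $\sigma$ also extend, with $U=\bar V_4\oplus\C v_3$ and $\sigma=0$ there.
\end{itemize}
The extensions depend continuously on $(A^\sharp,e^\sharp,\sigma^\sharp)$.
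\end{lem}
\begin{proof}
By Lemma \ref{lem:position}, $z^{-T}F_j$ is a graph over $\bar V_j$. Applying $z^T$ multiplies the entries of the graph by positive powers of $\zeta$.

Similarly $z^{-T}U$ is close to $U^\circ=F_4^\circ\oplus\C k$. So it is the graph of a matrix $(m_{ij})$ with $i\in\{1,2,4\}$ and $j\in\{3,5,6,7,8\}$, and $U$ is the graph of $(m_{ij}\zeta^{w_j-w_i})$. Every exponent is positive except $w_3-w_4=1-n$, and $m_{43}=O(\zeta^n)$ because $k\in V_3$. Finally, represent $z^{-T}\sigma$ by $t_1v_1+t_2v_2+t_4v_4$ with holomorphic $t_i$. Then
\[
\sigma=t_1\zeta^{2n+2}v_1+t_2\zeta^{n+1}v_2+t_4\zeta v_4 .\qedhere
\]
\end{proof}

The data \eqref{eq:model} satisfy both hypotheses for every $\eps$, since $\psi'=z^n(1+\eps^{n-2}\zeta^n)$. The degrees may therefore be computed at $\eps=0$, where each is the $T$-weight at $0$ minus the $T$-weight at $\infty$. This gives $w_5-w_3$, $w_6-w_4$, $w_7-w_2$ and $w_8-w_1$, as claimed.

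\begin{lem}\label{lem:symmetric}
For $\eps=0$ and almost every $(\kappa_1,\kappa_2)$, the data are regular over $\cp1\setminus\{0\}$.
\end{lem}
\begin{proof}
The map $(\kappa_1,\kappa_2)\mapsto\sigma^\circ$ is a linear isomorphism onto the plane in $\C^8/U^\circ$ defined by $T\sigma^\circ\in F_7^\circ$. In the coordinates $t_1,t_2,t_4$ this plane has equation $\sum w_ia_{9-i,1}t_i=0$, so generically $t_4\ne0$. For $\eps=0$ the $m_{ij}$ are constant, and the only graph entry of first order in $\zeta$ is $m_{23}\zeta=(k_2/k_3)\zeta$. Hence at $\zeta=0$
\[
\Lambda(p,h)=\bigl((k_2/k_3)\,p_3v_2+h\,t_4v_4\bigr)\ed\zeta,\qquad p=p_3v_3+\bar p_3v_6 ,
\]
which is injective.

By the symmetry $\exp(i\theta T)$ it remains to consider real $z>0$. There $e\neq0$, so \eqref{eq:local} shows that $\Lambda(p,0)\ne0$ for $p\neq0$. Extending $p$ by the flow of $T$ gives $\Lambda(p,1)=Tp/z \bmod U$. If this vanishes, then the real vector $iTp$ lies in $\mce_z$. The pairs $(z,p)$ with $z>0$ and $iTp\in\mce_z$ form a real $3$-manifold, and each determines $\sigma^\circ=z^{-T}p \bmod U^\circ$. So the bad values of $\sigma^\circ$ have measure zero in a space of real dimension four.
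\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Choose $\kappa_1,\kappa_2$ as in Lemma \ref{lem:symmetric} with
\[
\Re\kappa_1>\tfrac12,\qquad\Re\kappa_2<-\tfrac12|\kappa_2|,\qquad|\kappa_2|<4^{-2n}e_0 .
\]
For $\eps>0$ we have $\Lambda=(-\eps^{n-2}\bar\lambda,\ h\kappa_2\eps^n)$ at $z=0$, which is injective. Suppose that regularity fails at points $z\neq0$ along a sequence $\eps\to0$. By Lemma \ref{lem:symmetric} and openness, $z\to0$. Since $e\ne0$, we may take $h=1$ and $\lambda=\alpha_2/e$. Multiply $\Lambda_1=0$ by $\bar e$ and use $|e'-\mu'|\le|z|^{n-2}$. This gives
\[
\bigl|\kappa_1e_0|z|^{2n-2}-\rho\,\psi'\bar\alpha_2\bigr|\le|z|^{n-2}|\alpha_2|+|c\,\psi' e| .
\]
Let $r=\max(|z|,\eps)$. Then $\rho\to1$ and $c=O(r^n)$, so the last term is $O(r^{3n-3})$. Divide by $r^{2n-2}$, and pass to a subsequence with $z/r\to a$ and $\eps/r\to b$. We obtain $\max(|a|,b)=1$ and
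\[
\bigl|\kappa_1e_0|a|^{2n-2}-\bar\kappa_2b^{n-2}(\bar a^n+b^n)\bigr|\le|\kappa_2|\,|a|^{n-2}\,|a^n+b^n| .
\]
If $|a|\le\frac14$ then $b=1$. Taking real parts, the left side is at least $(\frac12-\frac1{64})|\kappa_2|$, while the right side is at most $\frac14(1+\frac1{64})|\kappa_2|$. If $|a|>\frac14$, the left side is at least $\frac12 4^{2-2n}e_0-2|\kappa_2|>6|\kappa_2|$, while the right side is at most $2|\kappa_2|$. Both cases are impossible.
\end{proof}

\section{The existence of smooth $4$-folds in every genus and degree}\label{sec:main}
\begin{thm}\label{thm:main}
Let $\Sigma$ be any compact Riemann surface and $d$ any integer. There are a pseudoholomorphic embedding $\gamma:\Sigma\to\gro$ of degree $d$ and a solution of $\mcd s=0$ with the following properties.
\begin{itemize}
\item $M_s$ is a properly immersed Cayley $4$-fold. Its self-intersections are finitely many transverse double points.
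\item The link of the asymptotic cone $M_0$ is embedded in $\s7$.
\item The surface $\mcj\circ\gamma$ is linearly full in $\s6$. For no $J\in\s6$ is $M_s$ complex or Lagrangian.
\end{itemize}
\end{thm}

The proof occupies this section. Choose $\chi:\Sigma\to\cp1$ of prime degree $N$ with only simple ramification, for instance a general pencil in a very ample line bundle of prime degree. Arrange that $0$ and $\infty$ are not branch values. Let $D=\chi^{-1}(\infty)$, let $R$ be the ramification divisor, and fix $x_0\in\chi^{-1}(0)$. Note that $|R|=2N+2g-2\ge2$.

We take $n$ large in terms of $(\Sigma,\chi,d)$, put $\nu=N(n+1)$, and fix a model as in Proposition \ref{prop:model}. Its pullback by $\chi$ has degree $\nu$ and the following property.
\begin{itemize}
\item[$(*)$] The data are regular on $\Sigma\setminus R$. In a coordinate $t$ centered at a point of $R$, we have $e(0)\ne0,\infty$, and $\psi',\chi',\mu',e',\alpha_1,\alpha_2$ all vanish at $t=0$. Moreover $\Lambda=t\Lambda^\flat$ with $\Lambda^\flat(0)$ injective.
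\end{itemize}
The first step corrects the degree.

\begin{lem}\label{lem:lower}
There are Weierstrass data of degree $d$ on $\Sigma$ that satisfy $(*)$ and have the same $F$ as the pullback.
\end{lem}
\begin{proof}
Let $m=\nu-d$, and use $z=\chi$ as a coordinate near $x_0$. For small $r$ let $D_r$ be the divisor $z^m=r^m$ near $x_0$. As $n$ is large, the bundles $\mathcal O(D_r-2R-D)$ are base point free and have no $H^1$. A section that is nonzero at $x_0$ for $r=0$ therefore extends to a continuous family. This yields meromorphic functions $\eta_r$ with poles only on $D_r$ that vanish on $2R+D$ and tend to zero away from $x_0$ as $r\to0$. Near $x_0$ they have the form
\[
\eta_r=\theta\,r^{m+2}\frac{b_r(z)}{z^m-r^m},\qquad b_r\to b_0,\quad b_0(0)=1 .
\]
The unit complex number $\theta$ will be chosen below.

Replace $e$ by $\hat e=e+\eta_r$, keeping $A$ and the $\sigma_i$. By Lemma \ref{lem:infinity} this gives Weierstrass data on $\Sigma$. The section $A(v_5+\hat ev_6)$ of $U/F_4$ has gained $m$ simple poles, so the degree is $d$. By continuity, $(*)$ holds for small $r>0$ outside any fixed neighborhood of $x_0$.

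Suppose that $\Lambda(p,h)=0$ with $(p,h)\neq0$ at points $z\to0$, along a sequence $r\to0$. Put $y=\hat e\lambda=q_6-h\sigma_6$. The equation $\Lambda_2=0$ says $y=h\alpha_2$, and $\alpha_2(0)\neq0$. So we may normalize $|\lambda|^2+|y|^2=1$, and then $h$ is bounded. Since $A\to1$ and $\sigma_i\to0$, reality gives $q_4=\bar\lambda+o(1)$ and $q_3=\bar y+o(1)$. Also $\mu'(0)=\alpha_1(0)=0$. Thus $\lambda\Lambda_1=0$ becomes
\begin{equation}\label{eq:pole}
\hat e'\lambda^2=\psi'(\lambda q_4+yq_3)+o(1)\longrightarrow\psi'(0)\neq0 .
\end{equation}
This remains valid at a pole of $\hat e$, where the left side is read as $\hat e'y^2/\hat e^2$.

Let $r\omega$ be the pole nearest to $z$, where $\omega^m=1$. Passing to a subsequence, $\omega$ is fixed. The residue there is $\varrho=(1+o(1))\,\theta\omega r^3/m$. Since $e=O(z^2)$, partial fractions give $\hat e'=o(1)+O(r^3|z-r\omega|^{-2})$. By \eqref{eq:pole}, $\hat e'$ is bounded away from zero, so $|z-r\omega|=O(r^{3/2})$. In that range
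\[
\hat e=\frac{\varrho}{z-r\omega}+O(r^2),\qquad
\hat e'=-\frac{\varrho}{(z-r\omega)^2}+O(r),\qquad
\frac{\hat e'}{\hat e^2}=-\frac{1+o(1)}{\varrho}.
\]
Now \eqref{eq:pole} reads $-(1+o(1))\,h^2\alpha_2(0)^2/\varrho\to\psi'(0)$. As $h$ is real, $-\alpha_2(0)^2/(\theta\omega\psi'(0))$ must be a positive number. This happens for only finitely many $\theta$, and we choose any other.
\end{proof}

The four line bundles of Proposition \ref{prop:model} now have degrees
\begin{equation}\label{eq:degrees}
d,\qquad 2\nu-d,\qquad 2\nu,\qquad 4\nu .
\end{equation}
To remove the branching we first move the zeros of $\ed\psi$ off $R$.

\begin{lem}\label{lem:flag}
There are superhorizontal curves $F^{(j)}\to F$ given on $\Sigma\setminus D$ by functions $(\psi_j,\chi,\mu_j)$, where $\psi_j$ has poles of order $n+1$ on $D$ and $\ed\psi_j$ vanishes nowhere on $R$.
\end{lem}
\begin{proof}
Let $\Sigma^\circ=\Sigma\setminus D$. We claim that the map
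\begin{equation}\label{eq:periods}
a\longmapsto\bigl([\chi\,\ed a],\dots,[\chi^4\ed a],\ \ed a|_R\bigr)\in H^1(\Sigma^\circ,\C)^4\oplus K|_R ,
\end{equation}
defined on meromorphic functions with poles on $D$, is onto. Every class in $H^1(\Sigma^\circ,\C)$ is represented by an algebraic $1$-form. After subtracting an exact form, it is $b\,\ed\chi$ with $b$ vanishing to high order on $R$. Take $a=\ed^lb/\ed\chi^l$ with $0\le l\le3$. Integration by parts gives $[\chi^i\ed a]=0$ for $i\le l$ and $[\chi^{l+1}\ed a]=\pm(l+1)!\,[b\,\ed\chi]$, while $\ed a|_R=0$. So the classes can be prescribed successively without changing $\ed a|_R$, which is itself arbitrary. This proves the claim. Hence \eqref{eq:periods} is already onto on $H^0(\mathcal O(l_0D))$ for some $l_0$ depending only on $(\Sigma,\chi)$. We assume $n>l_0+1$.

Consider $\psi=P(\chi)+a$ and $\mu=Q(\chi)+\tilde a$, where $P,Q$ are polynomials of degrees at most $n+1,n-1$ and $a,\tilde a\in H^0(\mathcal O(l_0D))$. Solve \eqref{eq:chart} with $A(x_0)=1$. The monodromy along free generators of $\pi_1(\Sigma^\circ)$ lies in the commutator subgroup of the lower unipotent group, with Lie algebra $[\mathfrak n,\mathfrak n]$. It is trivial when $a=\tilde a=0$, and its derivative there is
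\[
\oint A\,(X_1\,\ed a+X_3\,\ed\tilde a)\,A^{-1}.
\]
If $P(z)=Q(z)=z$ then $A=\exp(\chi X)$. As $X$ is a principal nilpotent, $\ad X$ maps the root spaces of $\mathfrak n$ of each height onto those of the next. So the vectors $(\ad X)^iX_1$ and $(\ad X)^iX_3$ with $1\le i\le4$ span $[\mathfrak n,\mathfrak n]$. By the claim, the map
\[
(a,\tilde a)\longmapsto(\text{monodromy},\ \ed a|_R)
\]
is a submersion at the origin for this $(P,Q)$. Its derivative is polynomial in $(P,Q)$, so the same holds for generic $(P,Q)$. Take such pairs converging to those of the model. For each there are arbitrarily small $(a,\tilde a)$ with trivial monodromy and with $\ed\psi=\ed a\ne0$ at every point of $R$.

The resulting $A$ is single valued. By induction on $i-l$, its entry $A_{il}$ has poles of order at most $w_i-w_l$. So $A^\sharp=\chi^{-T}A\chi^T$ is holomorphic near $D$, and by the maximum principle it converges there to that of the model. The first part of Lemma \ref{lem:infinity} completes the proof.
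\end{proof}

The next lemma lets $\sigma$ follow these deformations.

\begin{lem}\label{lem:rr}
Let the flag be $F$ or $F^{(j)}$ with $j$ large, let $U$ have degrees \eqref{eq:degrees}, and let $Z$ be an effective divisor of degree at most $2|R|$. Suppose given $\omega\in H^0(K\otimes\C^8/F_7)$ and local solutions of $\dd\sigma=\omega$ near the points of $Z$. Then there is a global solution that agrees with them along $Z$.
\end{lem}
\begin{proof}
Local solutions exist everywhere, by integrating a lift of $\omega$ to $\C^8$. The operator $\dd$ factors through $\C^8/F_6$. On $F_7/F_6$ it is a bundle map, equal to $-\ed\psi$ on $\Sigma\setminus D$. Its zero divisor $Z_0$ has degree $2\nu+2g-2$. Since $\ed\psi$ has $nN+|R|$ zeros on $\Sigma\setminus D$, the support of $Z_0$ has at most $\nu+|R|$ points. Therefore
\[
Z_1=Z_0+Z+(Z_0+Z)_{\rm red}\quad\text{has degree at most}\quad3\nu+5|R|+2g-2 .
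\]
The line bundle $\C^8/F_7$ has degree $4\nu$. For large $n$ it has a global section that agrees along $Z_1$ with chosen local solutions. Off $Z_0$ this section has a unique lift to $\C^8/F_6$ solving the equation. Near a point of $Z_1$, the difference between this lift and the local solution is found by differentiating once and dividing by an equation of $Z_0$. So the difference is holomorphic and vanishes along $Z$. Finally, $H^1((F_6/U)(-Z))=0$ allows a lift to $\C^8/U$ with the required jets.
\end{proof}

\begin{lem}\label{lem:resolve}
For large $j$ there are regular Weierstrass data $(F^{(j)},U^{(j)},\sigma^{(j)})$ of degree $d$.
\end{lem}
\begin{proof}
Start from Lemma \ref{lem:lower} and fix a point of $R$. By \eqref{eq:local}, the second component of $\Lambda^\flat(0)$ is $c_2y$, where $c_2=-e(0)\chi''(0)\ne0$ and $y=\lambda-h\lambda_0$ for a constant $\lambda_0$. Thus
\[
\Lambda^\flat(0)=\bigl(hc_1+\ell(y),\ c_2y\bigr)
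\]
with $\ell$ real linear, and $c_1\ne0$ by injectivity. Put $u_0=\rho\bar\lambda_0+c$ and $\beta=\tau c_2/c_1$ with $\tau>0$, and let $\Pi=(hu_0-u,\ h\beta)$. On the fiber of $\mca$ at our point, $\Pi=(-\rho\bar y,h\beta)$. Hence
\begin{equation}\label{eq:det}
c_2^{-1}\det\bigl(\Lambda^\flat(0),\Pi\bigr)=\tau h^2+\tau h\,\ell(y)/c_1+\rho|y|^2 .
\end{equation}
Fix $\tau$ so small that the real part of this quadratic form is positive definite. Do the same at every point of $R$.

We choose $U^{(j)}\to U$ and $\sigma^{(j)}\to\sigma$ so that, at each point of $R$, the new data satisfy
\begin{equation}\label{eq:jets}
e'=\mu',\qquad\alpha_1=u_0\psi',\qquad\alpha_2=\beta\psi' .
\end{equation}
These equations hold for the limit data, where both sides vanish. The linearized problem for $U$ is $\bar\partial$ on $\Hom(U/F_4,F_6/U)$ together with evaluation of $1$-jets on $R$. It is onto because $2\nu-2d-2|R|>2g-2$, so the implicit function theorem gives $U^{(j)}$. Next, $\C^8/U$ and $K\otimes\C^8/F_7$ have no $H^1$, so their spaces of sections vary continuously. The linear map $\sigma\mapsto(\dd\sigma,\alpha_1|_R,\alpha_2|_R)$ is onto for the limit data, by Lemma \ref{lem:rr} with $Z=2R$. This gives $\sigma^{(j)}$.

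Suppose infinitely many of these data fail to be regular. By $(*)$ the bad points subconverge to a point of $R$. Expand the holomorphic coefficients of $h,\lambda,u$ in \eqref{eq:local} about that point. By \eqref{eq:jets},
\[
\Lambda^{(j)}=\psi_j'(0)\,\Pi+t\,\Lambda^{(j)\flat},\qquad\Lambda^{(j)\flat}\to\Lambda^\flat .
\]
Since $\psi_j'(0)\neq0$, the vectors $\Pi$ and $\Lambda^{(j)\flat}$ are dependent at any zero of $\Lambda^{(j)}$. Normalize $(\lambda,h)$ to unit length and pass to a limit. This gives a nontrivial zero of \eqref{eq:det}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(F,U,\sigma)$ now denote the data of Lemma \ref{lem:resolve}. They stay regular under small perturbations, and it remains to put them in general position.

The curve $F_2$ determines the flag. Indeed $F_3$ is spanned by $F_2$ and its derivatives, $F_1$ is the kernel of the derivative $F_2\to K\otimes F_3/F_2$, and $F_3$ determines $F_4$. The flag in turn determines $\psi$ and $\chi$. Since $N$ is prime and $\psi$ is not a function of $\chi$ (because $\ed\psi\ne0$ on $R$), the curve $F_2$ is birational onto its image. Also $F_2(x_0)\cap F_2(y)=V_2\cap\bar V_2=0$ for $y\in D$. So the pairs $x\ne y$ with $\dim F_2(x)\cap F_2(y)=l$ form a variety of dimension at most $2-l$. For such a pair $\dim F_6(x)\cap F_6(y)=4+l$. Hence
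\[
\{(x,y,[p]):\ x\ne y,\ \ p\in F_6(x)\cap F_6(y),\ \ \ip pp\ne0\}
\]
has complex dimension at most five.

A vector $p$ as above does not lie in $F_4(x)$, so $p\in U_x$ is one condition on $U_x$. The deformations of $U$ form a manifold on which evaluation at any two distinct points is a submersion, as $\Hom(U/F_4,F_6/U)$ has large degree. By Sard's theorem we may perturb $U$ so that the non-isotropic lines lying in two of its fibers form a set $W\subset\cp7$ of real dimension at most six. By Lemma \ref{lem:rr}, $\sigma$ follows this perturbation.

The group $\Spin(7)$ is transitive on $\rp7$, so $\rp7$ lies in an open $G$-orbit in $\cp7$, where it has real codimension seven. Thus almost every $G$-translate of $W$ misses $\rp7$. Move the data by such an element close to the identity. Then $\mce_x\cap\mce_y=0$ for all $x\neq y$. With regularity, this shows that the link and $\gamma$ are embedded.

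By Lemma \ref{lem:rr}, solutions of $\dd\sigma=0$ take arbitrary values at any three distinct points. So any three rulings can be translated independently. By Sard's theorem a generic solution near $\sigma$ has transverse double points and no triple points. Regularity says that $\mathbb P(\mca)\to\rp8$ is an immersion of a compact manifold. It is injective over the hyperplane at infinity, so the double points of $M_s$ are finite in number.

For the last statement, note that $J_0$ spans the zero weight space of the seven dimensional representation. Where $\psi'\chi'\mu'\ne0$, \eqref{eq:unitary} shows that the derivatives $\partial_z^i\phi_F$ with $0\le i\le3$, together with their conjugates, span that representation. So $\phi_F$ is linearly full. If $M_s$ were Lagrangian for $J$, the identity $\ip{Jp}{\phi_Fp}=\ip{J}{\phi_F}|p|^2$ on $\mce$ would force $\phi_F\perp J$. Finally, the image of $\Lambda$ has real dimension three, so two of the tangent spaces along each ruling meet exactly in $\mce_x$. If $M_s$ were $J$-complex, then $\mce_x$ would be too, and $\phi_F=\pm J$.
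\end{proof}

\section{Double points}\label{sec:double}
For a complex scroll in $\cp4$ the number of double points is given by the classical double point formula. Modulo two, that formula survives in the Cayley setting.

\begin{thm}\label{thm:parity}
Let $M_s$ be a regular $2$-ruled Cayley $4$-fold of genus $g$ and degree $d$. Suppose that the link of $M_0$ is embedded and that the self-intersections of $M_s$ are transverse double points. Then their number is congruent to
\[
\tfrac12(d+2)(d+3)+g \pmod 2 .
\]
\end{thm}
In each genus, therefore, embeddings are impossible for two of the four residues of $d$ modulo four.

\begin{proof}
We use the Smale--Hirsch theorem \cite{hirsch}. In positive codimension it identifies regular homotopy classes of immersions with homotopy classes of formal immersions, that is, of tangent bundle monomorphisms. It also holds relative to a closed subset.

The number in question counts the double points of the immersion $\mathbb P(\mca)\to\rp8$, so its parity is a regular homotopy invariant. Now let $\gamma$ and $s$ be merely smooth, and let $\Lambda:\mca\to K\otimes\mch$ be any real linear injection. Such a triple defines a formal immersion of $\mathbb P(\mca)$ up to a contractible choice: use the true derivative along the fibers and $\Lambda$ transverse to them. The triples of degree $d$ form a connected space. Indeed, $\gro$ is simply connected with $\pi_2=\Z$ detected by the degree, and the space of injections $\R^3\to\R^6$ is $2$-connected. So the parity can be computed from any one triple.

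Take a smooth embedding $\gamma$ of degree $d$ into a fiber $\cp3$ of $\mcj$, and take $s=0$. Let $\Lambda(\lambda,h)=\beta\lambda+h\alpha$ be the restriction of a \emph{complex} linear injection $\mce\oplus\C\to K\otimes\mch$. This defines formal immersions of both
\[
P_\R=\mathbb P_\R(\mce\oplus\R)\to\rp8\qquad\text{and}\qquad P_\C=\mathbb P_\C(\mce\oplus\C)\to\cp4,
\]
which agree on the total space of $\mce$. The real injections $\beta,\ed\gamma:T\Sigma\to\Hom_\C(\mce,\mch)$ are homotopic, as the space of injections $\R^2\to\R^6$ is $3$-connected. For large $|\lambda|$, cut off $\alpha$ and apply this homotopy. Both formal immersions then become genuine near infinity, where they are the embedded cone over $\gamma$. The relative theorem gives a self-transverse immersion of the total space of $\mce$ into $\C^4$ that equals this cone near infinity. It closes up to immersions of $P_\R$ and $P_\C$ in the given formal classes, with the same double points.

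We count these on $P_\C$. Let $\xi$ be the hyperplane class and $\varphi$ the class of a fiber, so that $\xi^2=-d$, $\xi\varphi=1$ and $\varphi^2=0$. The normal bundle is isomorphic to $(\mch\otimes\mathcal O(1))/T\Sigma$. Its total Chern class is
\[
\frac{(1+\xi)^2(1+\xi-d\varphi)}{1+(2-2g)\varphi},
\]
so its Euler number is $-5d+6g-6$. The self-intersection number $d^2$ equals this Euler number plus twice the signed number of double points. That number is therefore $\frac12(d+2)(d+3)-3g$.
\end{proof}

\section{Desingularizing a given cone}\label{sec:fixed}
So far the cone was ours to choose. We now fix it. The first result makes \cite[Theorem 10.2]{fox} uniform and sharp, with no assumption on the minimal surface.

\begin{thm}\label{thm:threshold}
Let $\Sigma$ be a compact Riemann surface of genus $g$.
\begin{itemize}
\item For every pseudoholomorphic curve $\gamma:\Sigma\to\gro$ of degree $d\le-3g-2$, some solution of $\mcd s=0$ has $M_s$ non-conical.
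\item There is a pseudoholomorphic curve of degree $-3g-1$, with embedded link, for which every solution is conical.
\end{itemize}
\end{thm}
\begin{proof}
By Riemann--Roch, $\mcd$ has real index $-2d+6(1-g)$. This is at least ten when $d\le-3g-2$, while the conical solutions span at most eight dimensions.

For the second statement we find a holomorphic bundle $H$ of rank three and degree $3g+1$ such that
\begin{equation}\label{eq:vanish}
H^0(H(-x-y))=0,\qquad H^0(H^*\otimes K(x))=0\qquad\text{for all }x,y\in\Sigma .
\end{equation}
For the first condition, begin with a very positive rank three bundle. The triples $(x,y,[t])$ with $t\in H^0(H(-x-y))$ then form a projective variety of dimension $\deg H-3g-2$. Pass to the subsheaf defined by a general hyperplane in a general fiber. This lowers the degree by one, and it cuts each component of the variety down to a proper subvariety. By the time the degree is $3g+1$, the variety is empty. The same argument applies to the second condition, where there is one parameter and the Euler characteristic is $-1$. Both conditions are Zariski open, and any two bundles of equal rank and degree lie in one irreducible family. So some $H$ satisfies both.

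By Serre duality, \eqref{eq:vanish} implies that $H$ is globally generated with $h^0(H)=4$. It also implies that $x\mapsto H^0(H(-x))$ embeds $\Sigma$ in $\cp3$. Regard $\cp3$ as a fiber of $\mcj$. Then $\mch=H$ and $\mcd=\bar\partial$, whose kernel consists of the constant vectors.
\end{proof}

No bound on the degree can guarantee that some deformation is smooth.

\begin{thm}\label{thm:odd}
Let $F$ be superhorizontal, and suppose that $\delta=-\deg F_1$ is odd and greater than $2g-2$. Then no pseudoholomorphic lift of $\phi_F$, of any degree, admits a regular Cayley $4$-fold $M_s$.
\end{thm}
\begin{proof}
We first show that every lift, and every solution of $\mcd s=0$, comes from Weierstrass data. Let $a$ be the coefficient of $X_1$ in $f^{-1}\partial_zf$. Its zeros are isolated, since $F_1$ is not constant.

Let $\lambda=\lambda_1f_1+\lambda_5f_5+\lambda_6f_6+\lambda_7f_7$ locally span $\mce^{1,0}$. By \eqref{eq:unitary}, the $(0,1)$-part of $\partial_z\lambda$ is $a(\lambda_1f_2-\lambda_7f_8)$. By pseudoholomorphicity it is a multiple of $\bar\lambda$. It pairs to zero with $\lambda$, so it vanishes, and $\lambda_1=\lambda_7=0$. Put $U=F_4\oplus\mce^{1,0}$. Now $\partial_{\bar z}\lambda$ lies in $F_6$ and has type $(0,1)$ modulo $\mce\otimes\C$. Hence it lies in $U$, so $U$ is holomorphic.

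Represent $s$ by an $\Oc$-valued function. If $\mcd s=0$, then $\partial_zs$ has no $f_2$ or $f_8$ component. Conjugating, $\partial_{\bar z}s$ has no $f_1$ component, and by \eqref{eq:unitary} neither has $\partial_z\partial_{\bar z}s$. Computing that derivative in the other order shows that the $f_1$ component of $\partial s$ is a holomorphic section of $K\otimes F_1$. This bundle has negative degree. So $\partial_zs\in\bar U\cap F_7$, which says that $\sigma=s\bmod U$ is holomorphic and $\dd\sigma=0$.

Suppose $M_s$ were regular and Cayley. By Lemma \ref{lem:linear} and \eqref{eq:Lambda}, $\mce\oplus\R$ would inject into the oriented real rank four bundle $K\otimes F_7/U$. Comparing second Stiefel--Whitney classes gives $\deg F_7/U\equiv d \pmod 2$. But $\det F_4\cong F_1^2$, so $\deg F_7/U=\delta-d$. Hence $\delta$ would be even.
\end{proof}

\begin{rem}
Take $\Sigma=\cp1$ and $A=\exp z(c_1X_1+c_2X_2)$ with $c_1c_2\ne0$. Then $F_1$ is a twisted cubic, so $\delta=3$ and $\phi_F$ is an immersed minimal sphere. For suitable $c_i$ it is the Veronese sphere in $\s4\subset\s6$. It has lifts of arbitrarily negative degree.

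The generic lift has an immersed link. Indeed, by \eqref{eq:local} the link can only fail to be immersed where $e=0$ and $|e'|=\rho|c_1|$. The point $z=\infty$ is no different, as $F$ is an ${\rm SL}(2,\C)$-orbit. The bundle $F_6/F_4$ splits, so $e$ may be multiplied by a constant, and a generic constant avoids these equalities. By Theorem \ref{thm:odd}, every $2$-ruled Cayley deformation of such a cone has a singular point. The expectation of \cite[Remark 10.3]{fox} therefore fails over this minimal surface.
\end{rem}

\appendix
\section{$\Spin(7)$ in a null basis}\label{sec:spin7}
In a basis with $\ip{v_i}{v_{9-j}}=\delta_{ij}$ and $\bar v_i=v_{9-i}$, the algebra $\mathfrak{so}(8,\C)$ is spanned by the matrices $Y_{ij}=E_{ij}-E_{9-j,9-i}$. Its real elements are the skew-Hermitian ones. The negative simple root vectors are $Y_{21},Y_{32},Y_{43},Y_{53}$, with $Y_{32}$ at the central node of the Dynkin diagram.

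Up to conjugation in ${\rm O}(8)$, the algebra $\mathfrak{spin}(7,\C)$ is fixed by the diagram automorphism that exchanges the vector node with a half-spin node. We may thus choose the basis so that it is generated by
\[
X_1=Y_{21}+Y_{53},\qquad X_2=Y_{32},\qquad X_3=Y_{43}
\]
and their adjoints. This is \eqref{eq:X}. Its Cartan subalgebra consists of the matrices
\[
\diag(x_1,x_2,x_3,x_4,-x_4,-x_3,-x_2,-x_1),\qquad x_1=x_2+x_3+x_4 .
\]
The relation $x_1+x_2+x_3+x_4=2x_1$ gives $\det F_4\cong F_1^2$. The real element $J_0=i\diag(1,-1,-1,-1,1,1,1,-1)$ is orthogonal to this Cartan subalgebra and to all root vectors, hence to $\mathfrak{spin}(7)$. Since $J_0^2=-1$, it lies in $\s6$.

\end{document}
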